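\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bX}{{\bf X}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cU}{{\mathcal{U}}}

\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\begin{document}

\title[Many non-associates from the binomial theorem]
{Modules with many non-associates from the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Voutier proved that every number field of degree at least $3$ has full modules
containing arbitrarily many pairwise non-associates of norm $1$. We give a short
proof that uses only Dirichlet's unit theorem and the binomial theorem. The
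non-associates are the first $N$ powers of a unit congruent to $1$ modulo $N$.

As in Voutier's work, the modules consist of algebraic integers, so they give norm
form equations with integer coefficients and arbitrarily many families of solutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Non-associates}
Throughout, $\bbK$ is a number field of degree $r$ over $\bbQ$, with ring of
integers $\cO_{\bbK}$ and norm $\cN_{\bbK/\bbQ}$.

\begin{definition}
A {\it full module} in $\bbK$ is the $\bbZ$-span, $\cM$, of a basis of $\bbK$ over
$\bbQ$. Its {\it ring of coefficients} is
$$
\cO_{\cM} = \left\{ \alpha \in \bbK : \alpha \cM \subseteq \cM \right\}.
$$
This ring is an order in $\bbK$, and its elements of norm $1$ form a group,
$\cU_{\cM}$.
\end{definition}

\begin{definition}
Non-zero elements $\mu_{1}, \mu_{2}$ of $\cM$ are {\it associates} if
$\mu_{1}/\mu_{2} \in \cU_{\cM}$.
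\end{definition}

The elements of $\cM$ with a given non-zero norm fall into finitely many classes of
associates (see \cite[Chapter~2]{BS}). Voutier \cite[Theorem~1]{V2} showed that when
$r \geq 3$ the number of these classes cannot be bounded in terms of $\bbK$ and the
norm alone. We give a simpler proof of his theorem, in the following form.

\begin{theorem}
\label{thm:main}
Let $\bbK$ be a number field with $[\bbK:\bbQ] \geq 3$ and let $N$ be a positive
integer. There are a full module $\cM_{N} \subseteq \cO_{\bbK}$ and a unit
$\epsilon$ of norm $1$ such that
$$
1, \ \epsilon, \ \epsilon^{2}, \ \ldots, \ \epsilon^{N-1}
$$
all lie in $\cM_{N}$ and are pairwise non-associates there.
\end{theorem}

\begin{note}
The inclusion $\cM_{N} \subseteq \cO_{\bbK}$ is not part of the statement in
\cite{V2}, but the modules constructed there satisfy it, and it matters. If
denominators are allowed, then examples are easy to find, even in $\bbQ(i)$:
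distinct powers of $(3+4i)/5$ are non-associates in any full module containing them,
because their quotients are not algebraic integers.
\end{note}

\begin{note}
The condition on the degree is necessary (compare \cite[Lemma~12]{V2}). Suppose that
$r=2$ and that a full module $\cM \subseteq \cO_{\bbK}$ contains an element $\mu$ of
norm $1$. Then $1 \in \mu^{-1}\cM \subseteq \cO_{\bbK}$, so
$\mu^{-1}\cM = \bbZ + \bbZ\gamma$ for a quadratic integer $\gamma$. This is a ring,
so it equals $\cO_{\cM}$. Hence every element of norm $1$ in $\cM$ is an associate
of $\mu$.
\end{note}

The only earlier proof that we know of is the one in \cite[Sections~2 and 3]{V2}.
There a unit is fixed, a module is attached to each of several primes, and these
modules are intersected. Their rings of coefficients are determined, and the
non-associates are found by the Chinese Remainder Theorem. This requires the orders of
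the unit modulo the various groups of coefficient units to be pairwise coprime.
That is arranged by means of the decomposition of unramified primes, primitive roots
and Dirichlet's theorem on primes in arithmetic progressions.

None of these steps is needed here. We let the unit depend on $N$, taking
$\epsilon = 1 + N\theta$ with $\theta \in \cO_{\bbK}$, and we build the module from
$\theta$ instead of from $\epsilon$. For a cubic field the module is
$$
\bbZ + \bbZ\theta + \bbZ N^{2}\theta^{2},
$$
and the whole argument lies in the congruences
$$
\epsilon^{k} \equiv 1 + kN\theta
\quad \mbox{and} \quad
\epsilon^{k}\theta \equiv \theta + kN\theta^{2}
\pmod{N^{2}\bbZ[\theta]}.
$$
The first puts $\epsilon^{k}$ in the module. The second keeps it out of the ring of
coefficients for $0<k<N$.

Two ingredients come from \cite{V2}: the shape of the module, in which the last
member of a basis of products is multiplied by an integer, and the idea of testing a
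possible coefficient against one basis element (see Lemma~3 there and the definition
before it). Expanding the powers of a unit congruent to $1$ is also a classical
device, familiar from Skolem's $p$-adic method \cite[Chapter~4]{BS}. What is new is
the choice of $\theta$ and $N^{2}$ as the data defining the module.

\subsection{Norm form equations}

\begin{definition}
Let $\alpha_{1}, \ldots, \alpha_{r}$ be a $\bbZ$-basis of a full module $\cM$. The
corresponding {\it norm form} is
$$
F(\bX) = \cN_{\bbK/\bbQ} \left( \alpha_{1}X_{1} + \cdots + \alpha_{r}X_{r} \right).
$$
For $m \neq 0$, the solutions in $\bbZ^{r}$ of $F(\bX)=m$ correspond to the elements
$\mu \in \cM$ of norm $m$. A {\it family} of solutions is the set of solutions
corresponding to one class $\mu\,\cU_{\cM}$.
\end{definition}

Schmidt \cite{S1} defined families for the norm forms of arbitrary modules and proved
that they are finite in number. For non-degenerate forms with integer coefficients,
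he later bounded the number of solutions in terms of $m$, the degree and the number
of variables only \cite{S2}. Upper bounds for the number of families in the
degenerate case were found by Voutier \cite{V1}, Gy\H{o}ry \cite{G}, and Evertse and
Gy\H{o}ry \cite{EG}. These bounds also depend on the module, through certain indices
of unit groups.

Some such dependence is unavoidable. A module contained in $\cO_{\bbK}$ has a norm
form with integer coefficients, so Theorem~\ref{thm:main} immediately gives
\cite[Corollary~1]{V2}.

\begin{corollary}
Let $\bbK$ be a number field of degree $r \geq 3$ and let $N$ be a positive integer.
There is a full module in $\bbK$ whose norm form $F(\bX)$ has coefficients in $\bbZ$
and for which $F(\bX)=1$ has at least $N$ families of solutions.
\end{corollary}

Voutier also asked how the number of families depends on the module. For fields of
unit rank $1$, our construction gives some information on this; see
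Note~\ref{note:index}. His upper bound for three-variable norm forms that do not come
from full modules \cite[Theorem~2]{V2} is a separate result and is not considered
here.

\section{Preliminary Lemmas to the Proof of Theorem~\ref{thm:main}}

We use Dirichlet's unit theorem \cite[Chapter~2, Section~4]{BS}: if $\bbK$ has $s$
real embeddings and $t$ pairs of complex conjugate embeddings, then the unit group
of $\cO_{\bbK}$ is finitely generated of rank $s+t-1$.

\begin{lemma}
\label{lem:unit}
If $r \geq 3$ and $N$ is a positive integer, then $\cO_{\bbK}$ contains a unit
$\epsilon$ of norm $1$ and infinite order with
$\epsilon \equiv 1 \bmod N\cO_{\bbK}$.
\end{lemma}

\begin{proof}
Since $s+t \geq r/2 > 1$, there is a unit $\eta$ of infinite order. The ring
$\cO_{\bbK}/N\cO_{\bbK}$ is finite, so $\eta^{h} \equiv 1 \bmod N\cO_{\bbK}$ for some
$h \geq 1$. Take $\epsilon = \eta^{2h}$.
\end{proof}

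\begin{lemma}
\label{lem:basis}
Let $\theta \in \cO_{\bbK}$ with $\theta \notin \bbQ$. There is a basis
$\beta_{1}, \ldots, \beta_{r} \in \cO_{\bbK}$ of $\bbK$ over $\bbQ$ with
$$
\beta_{1}=1, \qquad \beta_{2}=\theta, \qquad \beta_{r}=\theta\beta_{r-1},
$$
whose $\bbZ$-span $\Lambda$ satisfies $\theta\Lambda \subseteq \Lambda$.
\end{lemma}

\begin{proof}
Let $d \geq 2$ be the degree of $\theta$, and let
$\omega_{1}=1, \omega_{2}, \ldots, \omega_{e}$ be algebraic integers forming a basis
of $\bbK$ over $\bbQ(\theta)$. Take the $\beta_{i}$'s to be, in this order,
$$
\omega_{1}, \theta\omega_{1}, \ldots, \theta^{d-1}\omega_{1}, \quad \ldots, \quad
\omega_{e}, \theta\omega_{e}, \ldots, \theta^{d-1}\omega_{e}.
$$
As $\theta$ is an algebraic integer,
$\Lambda = \bbZ[\theta]\omega_{1} + \cdots + \bbZ[\theta]\omega_{e}$, and so
$\theta\Lambda \subseteq \Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

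Let $\epsilon = 1+N\theta$, with $\theta \in \cO_{\bbK}$, be a unit as in
Lemma~\ref{lem:unit}. The only rational units are $\pm 1$, so $\theta \notin \bbQ$.
With the $\beta_{i}$'s and $\Lambda$ from Lemma~\ref{lem:basis}, put
$$
\cM_{N} = \bbZ\beta_{1} + \cdots + \bbZ\beta_{r-1} + \bbZ N^{2}\beta_{r}.
$$
This is a full module contained in $\cO_{\bbK}$. It contains $N^{2}\Lambda$ and,
because $r \geq 3$, it contains $\beta_{1}=1$ and $\beta_{2}=\theta$.

Since $\theta\Lambda \subseteq \Lambda$, the binomial theorem gives
\begin{equation}
\label{eq:binomial}
\epsilon^{k}\lambda \equiv \lambda + kN\theta\lambda \pmod{N^{2}\Lambda}
\end{equation}
for all $\lambda \in \Lambda$ and all integers $k \geq 0$.

Taking $\lambda=1$ in \eqref{eq:binomial} shows that $\epsilon^{k} \in \cM_{N}$ for
every $k \geq 0$.

Taking $\lambda=\beta_{r-1}$ shows that the coefficient of $\beta_{r}$ in
$\epsilon^{k}\beta_{r-1}$ is congruent to $kN$ modulo $N^{2}$. So, for $0<k<N$,
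multiplication by $\epsilon^{k}$ takes the element $\beta_{r-1}$ of $\cM_{N}$ out of
$\cM_{N}$. Thus $\epsilon^{j}/\epsilon^{i} \notin \cU_{\cM_{N}}$ whenever
$0 \leq i<j \leq N-1$, and the theorem is proved. \qed

\begin{note}
For example, let $\bbK=\bbQ(\sqrt[3]{2})$ and $N=3$. We can take
$\epsilon = (\sqrt[3]{2}-1)^{3} = 1+3\theta$, where
$\theta=\sqrt[3]{2}-\sqrt[3]{4}$. Then $1$, $\epsilon=1+3\theta$ and
$\epsilon^{2}=1+6\theta+9\theta^{2}$ are pairwise non-associates in
$\bbZ+\bbZ\theta+9\bbZ\theta^{2}$.
\end{note}

\begin{note}
\label{note:index}
Let $\cU_{\bbK}$ be the group of units of norm $1$ in $\cO_{\bbK}$. A full module
$\cM \subseteq \cO_{\bbK}$ has at most $[\cU_{\bbK}:\cU_{\cM}]$ pairwise
non-associates of norm $1$, since all of them lie in $\cU_{\bbK}$. When $r \geq 3$ and
$\bbK$ has unit rank $1$, the number of non-associates can be as large as a constant
times the square root of this index.

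To see this, fix a unit $\epsilon_{0}$ given by Lemma~\ref{lem:unit} for the modulus
$2$, and let $N \geq 2$ be a power of $2$. Repeated squaring shows that
$\epsilon_{0}^{N/2} \equiv 1 \bmod N\cO_{\bbK}$, so we can use
$\epsilon=\epsilon_{0}^{N/2}$ in the proof above. By \eqref{eq:binomial} with $k=N$,
the unit $\epsilon^{N}=\epsilon_{0}^{N^{2}/2}$ lies in $\cU_{\cM_{N}}$. The index
$c=[\cU_{\bbK}:\langle \epsilon_{0} \rangle]$ is finite and independent of $N$, and
$$
N \leq \left[ \cU_{\bbK}:\cU_{\cM_{N}} \right] \leq cN^{2}/2.
$$
So the index tends to infinity with $N$, and $\cM_{N}$ has at least
$N \geq (2/c)^{1/2} \left[ \cU_{\bbK}:\cU_{\cM_{N}} \right]^{1/2}$ pairwise
non-associates of norm $1$.
\end{note}

\end{document}
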